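\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\hs}{\mathcal H^{n-1}}
\newcommand{\as}{\mathcal A}
\newcommand{\ws}{\mathcal W}
\newcommand{\Es}{\mathcal E}
\newcommand{\ns}{\mathcal N}
\newcommand{\ts}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\title{Quasi-static growth of brittle fractures under dead loads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the existence of a quasi-static growth of brittle fractures in a linearly elastic body subject to prescribed forces, for which the energy of Francfort and Marigo is in general unbounded from below. We work in generalized anti-plane shear, in every dimension, with no assumption on the shape of the cracks. The evolution satisfies Larsen's equilibrium and stability conditions at every time, together with an energy balance, and it lasts until a loaded part is cut off from the support. For rigid grips in dimension two, we obtain such an evolution as a limit of discontinuous finite elements.
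\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

In this paper we construct quasi-static evolutions of brittle fractures in a body to which forces, rather than displacements, are applied. Let $\Om\subseteq\R^n$, $n\ge2$, be a bounded connected Lipschitz open set. It consists of a brittle part $B$ and of a part $A:=\Om\setminus\overline B$ which does not break. Both are Lipschitz open sets, and $A_1,\dots,A_N$ are the components of $A$. The displacement is scalar, and the load is applied in one of two ways.
\begin{itemize}
\item[(T)] \emph{Distributed tractions.} Here $D$ and $S$ are disjoint, nonempty, relatively open subsets of $\partial\Om\setminus\overline B$, with $\dist(S,B)>0$, and every $\partial A_i$ meets $D\cup S$. The displacement vanishes on $D$, and a traction $f(t)\in L^2(S)$ acts on $S$. We set $\langle f,v\rangle:=\int_S fv\,d\hs$.
\item[(R)] \emph{Rigid grips.} Here $N\ge2$, the displacement is constant on each $A_i$, and it vanishes on $D:=A_1$. A force $f_i(t)\in\R$ acts on $A_i$ for $i\ge2$. We set $S:=A_2\cup\dots\cup A_N$ and $\langle f,v\rangle:=\sum_i f_i\,v|_{A_i}$. The specimen $B$ may break anywhere, also along the grips.
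\end{itemize}
We call $A_i$ \emph{supported} if its closure meets $D$. A \emph{crack} is a countably rectifiable Borel set $\G\subseteq\Om\cap\overline B$ with $\hs(\G)<\infty$. The admissible displacements form the vector space $\as$ of all $v\in SBV(\Om)$ which satisfy the constraints in (T) or (R), have $\nabla v\in L^2$, and have a crack as their jump set $J_v$. Writing $\|\cdot\|$ for the $L^2(\Om)$ norm, the total energy is
\begin{equation}\label{energy}
\Es(t,u,\G):=\tfrac12\|\nabla u\|^2+\hs(\G)-\langle f(t),u\rangle .
\end{equation}

The model of Francfort and Marigo \cite{FM} asks the state at time $t$ to minimize \eqref{energy} among all states with a larger crack. If an unsupported $A_i$ carries a nonzero resultant force, however small, no such state exists. Indeed the displacement $c1_{A_i}$ stores no elastic energy, its jump set does not depend on $c\neq 0$, and the work of the force is arbitrarily large. This defect has been known since the model was introduced; see \cite{FM,BFM}.

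The theory has therefore been developed for prescribed displacements. Existence is due to Dal Maso and Toader \cite{DT1}, Francfort and Larsen \cite{FL}, and Friedrich and Solombrino \cite{FS}; for approximations see \cite{GP,CFS,DF}. Forces are admitted in \cite{DFT,GP2}, with tractions acting away from the brittle part as in (T), but only together with a coercive body potential which holds back detached pieces. Notions of local minimality for prescribed displacements appear in \cite{DT2,La0}. The vanishing viscosity methods of \cite{KMZ,LT,ALL} avoid global minimization, but they require the crack to be a prescribed or a regular curve in the plane.

For arbitrary cracks, Larsen \cite{La1,La2} proposed to replace global minimality by two separate conditions: the displacement is in equilibrium with the forces, and the crack is stable when the boundary displacement is frozen. For an evolution $t\to(u_t,\G_t)$ the requirements become:
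\begin{itemize}
\item[(1)] $\G_t$ increases with $t$ (irreversibility);
\item[(2)] $\int_\Om\nabla u_t\cdot\nabla v\,dx=\langle f(t),v\rangle$ for all $v\in\as$ with $J_v\subseteq\G_t$ (equilibrium);
\item[(3)] the pair $(u_t,\G_t)$ is stable.
\end{itemize}
Here $(u,\G)$ is \emph{stable} if $u\in\as$, $J_u\subseteq\G$, and
\begin{equation}\label{stable}
\tfrac12\|\nabla u\|^2\le\tfrac12\|\nabla v\|^2+\hs(J_v\setminus\G)
\qquad\text{for all }v\in\as\text{ with }v=u\text{ on }S .
\end{equation}
To our knowledge, the existence of an evolution satisfying (1)--(3) and an energy balance has remained open. The aim of this paper is to prove it.

Under dead loads a body can snap from one equilibrium to another, and it can break in two. We describe both events by following the displacement of $S$. Let $\ws:=\as\cap H^1(\Om)$, with scalar product $(g,h):=\int_\Om\nabla g\cdot\nabla h\,dx$. Let $\ws_0$ be the subspace of functions vanishing on $S$, and let $X$ be its orthogonal complement. For $g\in X$ we write $\|g\|$ for $\|\nabla g\|$. Each $u\in\as$ agrees on $S$ with exactly one element $\pi u$ of $X$.

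\begin{definition}\label{path}
A \emph{loading path} is a map $s\to(\ts(s),u(s),\G(s))$, $s\ge0$, with $\ts(0)=0$ and $u(0)=0$, such that, setting $g(s):=\pi u(s)$, the following hold.
\begin{itemize}
\item[(i)] $\ts$ and $\G$ are nondecreasing, $\ts$ and $g$ are $1$-Lipschitz, and $\nabla u$ is left continuous in $L^2$.
\item[(ii)] Every $(u(s),\G(s))$ is stable, and $F(s):=\frac12\|\nabla u(s)\|^2+\hs(\G(s))$ satisfies
\begin{equation}\label{hardbal}
F(s)=F(0)+\int_0^s\int_\Om\nabla u(\sigma)\cdot\nabla g'(\sigma)\,dx\,d\sigma .
\end{equation}
\item[(iii)] Define the unbalanced force $r(s)\in X$ by
$$(r(s),h)=\langle f(\ts(s)),h\rangle-\int_\Om\nabla u(s)\cdot\nabla h\,dx\qquad\text{for all }h\in X .$$
Then $\ts'(s)=0$ and $g'(s)=r(s)/\|r(s)\|$ for a.e.\ $s$ such that $r(s)\ne0$.
\end{itemize}
\end{definition}

Thus $(u,\G)$ is an evolution in the sense of Francfort and Larsen for the boundary displacement $g$, which is itself unknown. When the forces are not balanced, time stops and $g$ moves in the direction of the unbalanced force.

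We measure the distance from rupture by the area of the smallest uncracked ligament, truncated at $1$:
$$
m(\G):=\min\Big\{1,\ \inf_E\hs\big((\Om\cap\partial^*E)\setminus\G\big)\Big\}.
$$
Here $E\subseteq\Om$ ranges over the sets of finite perimeter such that $E\cap A$ is a nonempty union of unsupported components, and $\inf\emptyset=+\infty$. The relative isoperimetric inequality gives $m(\emptyset)>0$. Our main result is the following.

\begin{theorem}\label{main}
Let $f$ be Lipschitz on $[0,\infty[$ with $f(0)=0$, and let $\G_0$ be a crack with $m(\G_0)>0$. Then there is a loading path with $\G(0)=\G_0$ and $T^*:=\lim_{s\to\infty}\ts(s)\in\,]0,+\infty]$ which has the following properties. For $t<T^*$ write $\ts^{-1}(t)=[s_-(t),s_+(t)]$ and set $(u_t,\G_t):=(u(s_-(t)),\G(s_-(t)))$.
\begin{itemize}
\item[(a)] Conditions {\rm(1)}, {\rm(2)} and {\rm(3)} hold for every $t\in[0,T^*[$.
\item[(b)] For every $t\in[0,T^*[$,
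\begin{equation}\label{balance}
\Es(t,u_t,\G_t)+\sum_{\tau<t}\Delta(\tau)=\Es(0,0,\G_0)-\int_0^t\langle\dot f(\tau),u_\tau\rangle\,d\tau ,
\end{equation}
where
\begin{equation}\label{jumpcost}
\Delta(\tau):=\int_{s_-(\tau)}^{s_+(\tau)}\|r(s)\|\,ds\ \le\ \tfrac12\|g(s_+(\tau))-g(s_-(\tau))\|^2 .
\end{equation}
\item[(c)] Either $T^*=+\infty$, or $m(\G(s))\to0$ as $s\to\infty$.
\end{itemize}
\end{theorem}

In particular $t\to\pi u_t$ has locally bounded variation, and no energy is lost except at its jumps. By (c), the evolution can end only by rupture. This alternative cannot be removed (Remark \ref{finite}). Under proportional loading, the evolution we construct from a sound body stays uncracked up to the stability threshold of the elastic solution (Remark \ref{nucleation}). We do not treat vector-valued elasticity, nor body forces acting inside $B$.

The proof uses a discrete scheme. We solve the incremental problem for a prescribed displacement of $S$, compute the unbalanced force, and move $S$ by a small multiple of it. We then parametrize by arc length, as in the vanishing viscosity theory of Efendiev and Mielke \cite{EM} and of Mielke, Rossi and Savar\'e \cite{MRS}. The passage to the limit follows Giacomini and Ponsiglione \cite{GP}: the jumps of a competitor are transferred onto the discrete cracks, as in \cite{FL}, and strong convergence outside a countable set of times is recovered from the uniqueness of the gradient. This argument needs no a priori knowledge of the boundary data beyond compactness and a Lipschitz bound, and it yields the convergence of the reaction on $S$. The data can therefore be generated by the evolution itself.

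The main difficulty is to control these data. The energy bounds only the squares of their increments. If the length of the path were not bounded in terms of the elapsed time, the limit could stall while the body is still sound. We obtain this bound from irreversibility: as the crack grows, the stiffness operator on $S$ decreases, and its total decrease is dominated by a fixed operator of trace class.

Section \ref{prel} collects the preliminaries, and Section \ref{devol} defines the discrete evolution. Theorem \ref{main} is proved in Section \ref{conv}, except for the estimate on the boundary data, to which Section \ref{stiff} is devoted. In Section \ref{fem} we show that, for rigid grips in the plane, the scheme can be run with the adaptive finite elements of \cite{GP}.

\section{Preliminaries}\label{prel}

\noindent\emph{Basic notation.}
Inclusions between cracks are meant up to $\hs$-negligible sets. The letters $c,C$ denote positive constants which depend only on the geometry and on the Lipschitz constant of $f$. For $g\in X$ and a crack $\G$ we set
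$$
\as(g):=\{v\in\as:\pi v=g\},\qquad V(\G):=\{\varphi\in\as(0):J_\varphi\subseteq\G\}.
$$
Every $v\in\as$ belongs to $H^1(A)$. We fix a bounded linear extension operator $P:H^1(A)\to H^1(\R^n)$. Then $\pi v$ is the projection of $(Pv)|_\Om\in\ws$ onto $X$. Together with Poincar\'e's inequality on each $A_i$, this gives
\begin{equation}\label{poinc}
\|\pi v\|\le C\|v\|_{H^1(A)}\quad(v\in\as),\qquad
\|\varphi\|_{H^1(A)}\le C\|\nabla\varphi\|\quad(\varphi\in\as(0)).
\end{equation}
We represent the load by $\ell(t)\in X$, so that $\langle f(t),v\rangle=(\ell(t),\pi v)$ for $v\in\as$. Then $\ell(0)=0$ and $\ell$ is Lipschitz, with a constant which we call $L$.

In case (T) we set $d:=\dist(S,B)$ and $U:=\{x\in\Om:\dist(x,B)<d/2\}$. In case (R) we set $U:=\Om$. Finally $|v|_*:=\|v\|_{H^1(A)}+\|v\|_{L^\infty(U)}$.

\medskip\noindent\emph{Compactness.}
We write $v_j\to v$ \emph{in} $\as$ if $v_j\to v$ in $L^1(\Om)$ and $|v_j|_*+\|\nabla v_j\|+\hs(J_{v_j})$ is bounded. By Ambrosio's theorem \cite[Theorems 4.7 and 4.8]{AFP} in $U$ and Rellich's theorem in $A$, every sequence with this bound has a subsequence converging in $\as$. The convergence implies $\nabla v_j\rightharpoonup\nabla v$ in $L^2$ and $\pi v_j\rightharpoonup\pi v$ in $X$. Moreover, if $v^i_j\to v^i$ in $\as$ for $i=1,\dots,p$, then for every crack $\G$
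\begin{equation}\label{lsc}
\hs\Big(\G\cup\bigcup_iJ_{v^i}\Big)\le\liminf_j\hs\Big(\G\cup\bigcup_iJ_{v^i_j}\Big).
\end{equation}
To see this, apply Ambrosio's theorem to $(v^1_j,\dots,v^p_j)$ in $U\setminus\G'$, with $\G'\subseteq\G$ compact, and let $\hs(\G\setminus\G')\to0$.

\begin{lemma}\label{bounded}
For every $v\in\as(g)$ there is $\tilde v\in\as(g)$ with $J_{\tilde v}\subseteq J_v$, $\|\nabla\tilde v\|\le\|\nabla v\|$ and $|\tilde v|_*\le C(\|g\|+\|\nabla v\|)$.
\end{lemma}

\begin{proof}
The bound in $H^1(A)$ follows from \eqref{poinc} applied to $\tilde v-g$. In case (R) it suffices to truncate $v$ at $\pm\max_A|g|$.

In case (T), let $H:=\{\eta\in\ws_0:\eta=0\text{ in }B\}$. Replace $v$ by the minimizer of the Dirichlet integral in $v+H$; this does not change $J_v$. Let $\zeta$ be Lipschitz with compact support in $\{0<\dist(\cdot,B)<d\}$, and let $k\ge0$. Then $\zeta^2(\pm v-k)^+\in H$, and so
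$$
\int_A\zeta^2|\nabla(\pm v-k)^+|^2\,dx\le4\int_A|\nabla\zeta|^2\big((\pm v-k)^+\big)^2dx .
$$
De Giorgi's iteration, with the Sobolev inequality of $A$, gives $|v|\le M:=C\|v\|_{L^2(A)}$ in $\Om\cap\{d/4<\dist(\cdot,B)<3d/4\}$. Truncating $v$ at $\pm M$ in $U$ therefore creates no new jump, and yields $\tilde v$.
\end{proof}

By Lemma \ref{bounded} and \eqref{lsc}, for every $g\in X$ and every crack $\G$ the problems
\begin{equation}\label{problems}
\min_{v\in\as(g)}\Big\{\tfrac12\|\nabla v\|^2+\hs(J_v\setminus\G)\Big\},\qquad\min_{v\in g+V(\G)}\|\nabla v\|
\end{equation}
have solutions with $\|\nabla v\|\le\|g\|$ and $|v|_*\le C\|g\|$.

\medskip\noindent\emph{Transfer of jump.}
We use the following result \cite[Theorem 2.1]{FL}.

\begin{theorem}\label{FLthm}
Let $\Om'$ be a ball containing $\overline B$. For $i=1,\dots,p$ let $z^i_j\in SBV(\Om')$ satisfy $J_{z^i_j}\subseteq\overline B$. Assume that $|\nabla z^i_j|$ converges weakly in $L^1$, and that $z^i_j\to z^i$ in $L^1$, with $z^i\in BV(\Om')$ and $\hs(J_{z^i})<\infty$. Let $\zeta\in SBV(\Om')$ with $\nabla\zeta\in L^2$ and $\hs(J_\zeta)<\infty$. Then there are $\zeta_j\in SBV(\Om')$, equal to $\zeta$ outside $\overline B$, such that $\zeta_j\to\zeta$ in $L^1$, $\nabla\zeta_j\to\nabla\zeta$ in $L^2$, and
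$$
\hs\Big(\Big[J_{\zeta_j}\setminus\bigcup_iJ_{z^i_j}\Big]\setminus\Big[J_\zeta\setminus\bigcup_iJ_{z^i}\Big]\Big)\to0 .
$$
\end{theorem}

\begin{lemma}\label{transfer}
Let $v^i_j\to v^i$ in $\as$ for $i=1,\dots,p$, and let $\varphi\in\as(0)$. Along a subsequence there are $\varphi_j\in\as(0)$ such that $\nabla\varphi_j\to\nabla\varphi$ in $L^2$ and
$$
\limsup_j\hs\Big(J_{\varphi_j}\setminus\Big(\G_0\cup\bigcup_iJ_{v^i_j}\Big)\Big)\le\hs\Big(J_\varphi\setminus\Big(\G_0\cup\bigcup_iJ_{v^i}\Big)\Big).
$$
\end{lemma}

\begin{proof}
For $v\in\as$ put $Zv:=(v-Pv)1_B\in SBV(\Om')$. Then $J_{Zv}\subseteq\overline B$ and $J_{Zv}\cap\Om=J_v$. Along a subsequence, Theorem \ref{FLthm} applies to $z^i_j:=Zv^i_j$ and $\zeta:=Z\varphi$. Take $\varphi_j:=P\varphi+\zeta_j$ in $\Om$, which equals $\varphi$ in $A$, and intersect the sets in the theorem with $\Om\setminus\G_0$.
\end{proof}

\begin{lemma}\label{closure}
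Let $(u_j,\G_j)$ be stable pairs with $\G_0\subseteq\G_j$, $u_j\to u$ in $\as$, and $\pi u_j\to\pi u$ in $X$. For each $i$ in a countable set, let $v^i_j\to v^i$ in $\as$, with $J_{v^i_j}\subseteq\G_j$ for $j$ large. Assume that $\G:=\G_0\cup J_u\cup\bigcup_iJ_{v^i}$ has finite measure. Then $(u,\G)$ is stable and $\nabla u_j\to\nabla u$ in $L^2$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\|\nabla u_j\|$ tends to its upper limit. Let $v\in\as(\pi u)$. Apply Lemma \ref{transfer} to $\varphi:=v-\pi u$ and to the sequences $u_j,v^1_j,\dots,v^p_j$. Testing the stability of $u_j$ with $\pi u_j+\varphi_j$ and then letting $p\to\infty$, we get
$$
\limsup_j\tfrac12\|\nabla u_j\|^2\le\tfrac12\|\nabla v\|^2+\hs(J_v\setminus\G).
$$
This gives stability by weak lower semicontinuity. The choice $v=u$ gives strong convergence.
\end{proof}

\noindent\emph{The stiffness operator.}
Let $\Pi_\G$ be the orthogonal projection of $L^2(\Om;\R^n)$ onto the closure of $\{\nabla\varphi:\varphi\in V(\G)\}$. Define self-adjoint operators on $X$ by
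$$
(K_\G g,h):=\int_\Om\Pi_\G\nabla g\cdot\nabla h\,dx,\qquad\Lambda_\G:=I-K_\G .
$$
Then $0\le K_\G\le K_{\G'}\le I$ whenever $\G\subseteq\G'$. If $u$ solves the second problem in \eqref{problems}, then $\nabla u=\nabla g-\Pi_\G\nabla g$. In particular the gradient is unique, and
\begin{equation}\label{reaction}
\int_\Om\nabla u\cdot\nabla v\,dx=(\Lambda_\G g,\pi v)\qquad\text{for all }v\in\as\text{ with }J_v\subseteq\G .
\end{equation}
This applies to every stable pair, with $g=\pi u$. For such a pair, condition (2) is therefore equivalent to $\Lambda_\G g=\ell(t)$.

\section{The discrete evolution}\label{devol}

Fix a time step $\delta>0$ and a relaxation parameter $\theta\in\,]0,1]$, and put $t^k:=k\delta$. We start from $g^0:=0$, $u^0:=0$ and $\G^0:=\G_0$. Given the state at step $k$, we set
\begin{equation}\label{feedback}
\rho^k:=\Lambda_{\G^k}g^k,\qquad r^k:=\ell(t^k)-\rho^k,\qquad g^{k+1}:=g^k+\theta r^k .
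\end{equation}
We then choose a solution $u^{k+1}$ of
\begin{equation}\label{step}
\min_{v\in\as(g^{k+1})}\Big\{\tfrac12\|\nabla v\|^2+\hs(J_v\setminus\G^k)\Big\}
\end{equation}
with $|u^{k+1}|_*\le C_0(1+\|g^{k+1}\|)$, where $C_0$ is a fixed, sufficiently large constant. Finally $\G^{k+1}:=\G^k\cup J_{u^{k+1}}$. We call this sequence a \emph{discrete evolution}. Its arc length is
$$
s^0:=0,\qquad s^{k+1}:=s^k+\delta+\theta\|r^k\| .
$$
Clearly $t^k+\|g^k\|\le s^k$, so that
\begin{equation}\label{mesh}
\|\rho^k\|\le s^k,\qquad s^{k+1}-s^k\le\delta+\theta(L+1)s^k .
\end{equation}

\begin{proposition}\label{denergy}
Every $(u^k,\G^k)$ is stable, and $F^k:=\frac12\|\nabla u^k\|^2+\hs(\G^k)$ satisfies
\begin{equation}\label{dineq}
F^{k+1}\le F^k+(\rho^k,g^{k+1}-g^k)+\tfrac12\|g^{k+1}-g^k\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The pair $(0,\G_0)$ is stable. The stability of $(u^{k+1},\G^{k+1})$ follows from \eqref{step}, since
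$$\hs(J_v\setminus\G^k)\le\hs(J_v\setminus\G^{k+1})+\hs(J_{u^{k+1}}\setminus\G^k).$$
For \eqref{dineq}, test \eqref{step} with $u^k+g^{k+1}-g^k$ and use \eqref{reaction}.
\end{proof}

The next proposition contains all we need to know about the boundary data. It is proved in Section \ref{stiff}.

\begin{proposition}\label{key}
The following hold for all $\delta$, $\theta$ and all discrete evolutions.
\begin{itemize}
\item[(a)] For each $\bar s>0$, the vectors $g^k$ with $s^k\le\bar s$ lie in a compact subset of $X$ which depends only on $\bar s$ and on the data.
\item[(b)] $s^k\,m(\G^k)^4\le C\,t^k$ for every $k$.
\end{itemize}
\end{proposition}

\section{The convergence result}\label{conv}

Let $\theta_j\to0$ and $\omega_j:=\delta_j/\theta_j\to0$, and take a discrete evolution for each $j$. Let $\ts_j$ and $g_j$ be the piecewise affine functions with values $t^k$ and $g^k$ at $s^k$. Let $\bar g_j,u_j,\G_j,\rho_j,r_j,F_j$ be the piecewise constant functions which take the values of step $k$ on $[s^k,s^{k+1}[$. By \eqref{feedback},
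\begin{equation}\label{dflow}
\ts_j'=\frac{\omega_j}{\omega_j+\|r_j\|},\qquad g_j'=\frac{r_j}{\omega_j+\|r_j\|}\qquad\text{a.e.}
\end{equation}
By \eqref{mesh} the steps tend to zero uniformly on bounded intervals. Summing \eqref{dineq}, we obtain, uniformly on bounded intervals,
\begin{equation}\label{upper}
F_j(s)\le\hs(\G_0)+\int_0^s(\rho_j,g_j')\,d\sigma+o(1).
\end{equation}
In particular $\lambda_j(s):=\hs(\G_j(s))$ is bounded in $j$ for each $s$.

Fix a countable dense set $I\subseteq\,]0,\infty[$. We use Proposition \ref{key}(a), the theorems of Arzel\`a--Ascoli and Helly, and a diagonal argument. Along a subsequence:
\begin{itemize}
\item[-] $\ts_j\to\ts$, $g_j\to g$ and $\bar g_j\to g$ locally uniformly, with $\ts$ and $g$ $1$-Lipschitz;
\item[-] $\ts_j'\rightharpoonup\ts'$ and $g_j'\rightharpoonup g'$ weakly in $L^2$ on bounded intervals;
\item[-] $\lambda_j\to\lambda$ pointwise, with $\lambda$ nondecreasing;
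\item[-] $u_j(\sigma)\to v(\sigma)$ in $\as$ for every $\sigma\in I$.
\end{itemize}
Let $\ns$ be the countable set formed by $0$ and the discontinuities of $\lambda$. We define
$$
\G(s):=\G_0\cup\bigcup_{\sigma\in I,\ \sigma<s}J_{v(\sigma)} .
$$
By \eqref{lsc}, $\hs(\G(s))\le\lambda(s)$. Moreover $\hs(\G(s)\setminus\G(\sigma))\to0$ as $\sigma\uparrow s$. Let $u(s)$ minimize $\|\nabla v\|$ in $g(s)+V(\G(s))$, with $u(0):=0$. Set $\rho(s):=\Lambda_{\G(s)}g(s)$, so that the unbalanced force is $r(s)=\ell(\ts(s))-\rho(s)$.

\begin{lemma}\label{limstable}
Every $(u(s),\G(s))$ is stable, and $\nabla u$ is left continuous in $L^2$.
\end{lemma}

\begin{proof}
Let $s>0$ and $\sigma\in I$ with $\sigma<s$. Since $v(\sigma)-g(\sigma)\in V(\G(s))$,
\begin{equation}\label{compare}
\|\nabla u(s)\|\le\|\nabla v(\sigma)\|+s-\sigma .
\end{equation}
By Lemma \ref{closure}, the pair $(v(\sigma),\G(\sigma)\cup J_{v(\sigma)})$ is stable. For $w\in\as(g(s))$, testing with $w-g(s)+g(\sigma)$ gives
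$$
\tfrac12\|\nabla v(\sigma)\|^2\le\tfrac12(\|\nabla w\|+s-\sigma)^2+\hs(J_w\setminus\G(\sigma)).
$$
Letting $\sigma\uparrow s$ and using \eqref{compare}, we obtain the stability at $s$.

Now let $\sigma<s$ be arbitrary. Testing the stability at $\sigma$ with $u(s)-g(s)+g(\sigma)$ shows that $\limsup_{\sigma\uparrow s}\|\nabla u(\sigma)\|\le\|\nabla u(s)\|$. The function $w_\sigma:=u(\sigma)-g(\sigma)+g(s)$ belongs to $g(s)+V(\G(s))$. Hence
$$\|\nabla w_\sigma-\nabla u(s)\|^2=\|\nabla w_\sigma\|^2-\|\nabla u(s)\|^2,$$
which tends to $0$ as $\sigma\uparrow s$.
\end{proof}

The proof of the next lemma is the uniqueness argument of \cite[Section 4]{GP}.

\begin{lemma}\label{strong}
If $\sigma_j\to s\notin\ns$, then $\nabla u_j(\sigma_j)\to\nabla u(s)$ in $L^2$, $\rho_j(\sigma_j)\to\rho(s)$ in $X$, and $\lambda_j(\sigma_j)\to\lambda(s)$.
\end{lemma}

\begin{proof}
The last assertion follows from monotonicity. Let $\tilde u$ be the limit in $\as$ of a subsequence of $u_j(\sigma_j)$. By Lemma \ref{closure}, the gradients converge strongly along this subsequence, and $(\tilde u,\G(s)\cup J_{\tilde u})$ is stable.

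Let $\sigma\in I$ with $\sigma<s$. Test the stability of $u_j(\sigma)$ with $u_j(\sigma_j)-\bar g_j(\sigma_j)+\bar g_j(\sigma)$, whose jump set lies in $\G_j(\sigma_j)$. In the limit,
$$
\tfrac12\|\nabla v(\sigma)\|^2\le\tfrac12(\|\nabla\tilde u\|+s-\sigma)^2+\lambda(s)-\lambda(\sigma).
$$
Letting $\sigma\uparrow s$ and using \eqref{compare}, we find $\|\nabla u(s)\|\le\|\nabla\tilde u\|$. But $u(s)$ belongs to $g(s)+V(\G(s)\cup J_{\tilde u})$, where $\tilde u$ minimizes the Dirichlet integral. So $\nabla\tilde u=\nabla u(s)$, and the whole sequence of gradients converges. The convergence of $\rho_j(\sigma_j)$ follows from \eqref{reaction} with test functions in $X$.
\end{proof}

\begin{lemma}\label{ispath}
The map $(\ts,u,\G)$ is a loading path, and $\lambda(s)=\hs(\G(s))$ for $s\notin\ns$.
\end{lemma}

\begin{proof}
It remains to prove \eqref{hardbal} and (iii) of Definition \ref{path}. For $s_1<s_2$, testing the stability at $s_1$ with $u(s_2)-g(s_2)+g(s_1)$ gives
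\begin{equation}\label{lower}
F(s_2)-F(s_1)\ge\big(\rho(s_2),g(s_2)-g(s_1)\big)-\tfrac12\|g(s_2)-g(s_1)\|^2 .
\end{equation}
The function $\rho$ is locally bounded and left continuous, hence continuous outside a countable set. Summing \eqref{lower} over finer and finer partitions of $[0,s]$, we get $F(s)\ge F(0)+\int_0^s(\rho,g')\,d\sigma$.

By Lemma \ref{strong}, $\rho_j\to\rho$ strongly in $L^2(0,s;X)$. Thus, for $s\notin\ns$, \eqref{upper} gives
$$
F(s)\le\tfrac12\|\nabla u(s)\|^2+\lambda(s)=\lim_jF_j(s)\le F(0)+\int_0^s(\rho,g')\,d\sigma .
$$
All these inequalities are therefore equalities. This proves the assertion on $\lambda$, and \eqref{hardbal} for $s\notin\ns$. Since $F$ is left continuous, \eqref{hardbal} holds for all $s$.

Finally $r_j\to r$ outside $\ns$. By \eqref{dflow}, $\ts_j'\to0$ and $g_j'\to r/\|r\|$ a.e.\ on $\{r\ne0\}$. These sequences are bounded, so their weak limits coincide there with their pointwise limits.
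\end{proof}

\begin{lemma}\label{length}
For every $s\ge0$ we have $s\,m(\G(s))^4\le C\,\ts(s)$.
\end{lemma}

\begin{proof}
Since $m(\G(\cdot))$ is nonincreasing and $\ts$ is continuous, we may assume $s\notin\ns$. By Proposition \ref{key}(b), it suffices to show that $m(\G(s))\le m_*:=\liminf_jm(\G_j(s))$. We may assume $m_*<1$.

Along a subsequence, choose sets $E_j$ admissible in the definition of $m$, with $\hs(J_{1_{E_j}}\setminus\G_j(s))\to m_*$. Their perimeters in $\Om$ are bounded, so we may assume $1_{E_j}\to1_E$ in $\as$, with $E$ admissible. Apply \eqref{lsc} to $1_{E_j}$ and to finitely many $u_j(\sigma)$ with $\sigma\in I$, $\sigma<s$. Taking the supremum over these finite families, we get
$$\hs(\G(s)\cup J_{1_E})\le\lambda(s)+m_* .$$
Since $\lambda(s)=\hs(\G(s))$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Point (c) follows from Lemma \ref{length}. Since $\|\rho(s)\|\le s$, \eqref{hardbal} gives $\hs(\G(s)\setminus\G_0)\le s^2/2$. So $m(\G(s))\ge m(\G_0)-s^2/2>0$ for small $s$, and Lemma \ref{length} shows that $T^*>0$.

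The function $r$ is left continuous and $r(0)=0$. By (iii) of Definition \ref{path},
\begin{equation}\label{flat}
r(s)\ne0\quad\Longrightarrow\quad\ts\text{ is constant on a left neighbourhood of }s .
\end{equation}
Hence $r(s_-(t))=0$ for every $t<T^*$. By \eqref{reaction} this is condition (2). Conditions (1) and (3) hold along the whole path, so (a) is proved.

Let $e(s):=F(s)-(\ell(\ts(s)),g(s))$ be the total energy along the path. It is locally Lipschitz. By (iii) we have $(r,g')=\|r\|$ a.e., so \eqref{hardbal} gives
\begin{equation}\label{parbal}
e(s)+\int_0^s\|r\|\,d\sigma=e(0)-\int_0^s\big(\dot\ell(\ts(\sigma)),g(\sigma)\big)\,\ts'(\sigma)\,d\sigma .
\end{equation}
Take $s=s_-(t)$. By \eqref{flat}, the first integral equals $\sum_{\tau<t}\Delta(\tau)$. In the second we substitute $\tau=\ts(\sigma)$, noting that $\sigma=s_-(\ts(\sigma))$ wherever $\ts'(\sigma)>0$. This proves \eqref{balance}.

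By \eqref{parbal}, $\Delta(\tau)=e(s_-(\tau))-e(s_+(\tau))$. Apply \eqref{lower} with $s_1=s_-(\tau)$ and $s_2=s_-(\tau')$, where $\tau<\tau'<T^*$, so that $\rho(s_2)=\ell(\tau')$. As $\tau'\downarrow\tau$ we have $s_2\to s_+(\tau)$, and we obtain \eqref{jumpcost}.
\end{proof}

\begin{remark}\label{finite}
Suppose that $(u,\G)$ satisfies (2) and (3) at time $t$. Testing \eqref{stable} with $u1_A$ gives $\frac12\int_B|\nabla u|^2dx\le\hs(\Om\cap\partial B)$. If $A_i$ is unsupported, testing (2) with $P1_{A_i}$ then gives $|\langle f(t),1_{A_i}\rangle|\le C$. Thus $T^*<\infty$ whenever the resultant force on such a component is unbounded. If instead all components are supported, then $m\equiv1$ and $T^*=+\infty$.
\end{remark}

\begin{remark}\label{nucleation}
Let $\G_0=\emptyset$ and $\ell(t)=t\ell_1$. Let $t_c$ be the supremum of the $\tau\ge0$ such that $(\tau\ell_1,\emptyset)$ is stable. By scaling, if $0\le\tau<t_c$ then no solution of the first problem in \eqref{problems} with $g=\tau\ell_1$ and $\G=\emptyset$ has jumps. Since $\Lambda_\emptyset=I$, induction shows that $\G^k=\emptyset$ and $g^k=\tau^k\ell_1$, with $0\le\tau^k\le t^k$, as long as $t^k<t_c$. Hence $T^*\ge t_c$ and $\G_t=\emptyset$ for $t<t_c$. For $t_c<t<T^*$, conditions (2) and (3) force $\hs(\G_t)>0$.
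\end{remark}

\section{The loss of stiffness and proof of Proposition \ref{key}}\label{stiff}

We need two estimates for $\Lambda_\G$. The first is uniform over all cracks.

\begin{lemma}\label{trace}
There is a nonnegative operator $Q$ of trace class on $X$ such that $K_\G\le Q$ for every crack $\G$.
\end{lemma}

\begin{proof}
In case (R) the space $X$ is finite dimensional, and we take $Q=I$. Consider case (T). Let $\chi$ be a Lipschitz function equal to $1$ on $\{\dist(\cdot,B)\le d/4\}$ and to $0$ on $\Om\setminus U$. If $\varphi\in\as(0)$, then $(1-\chi)\varphi\in\ws_0$. So for $g\in X$, by \eqref{poinc},
$$
\Big|\int_\Om\nabla g\cdot\nabla\varphi\,dx\Big|=\Big|\int_\Om\nabla g\cdot\nabla(\chi\varphi)\,dx\Big|\le C\|\nabla g\|_{L^2(U)}\|\nabla\varphi\| .
$$
It follows that
$$(K_\G g,g)=\|\Pi_\G\nabla g\|^2\le C^2\|\nabla g\|^2_{L^2(U)}=:(Qg,g).$$

To estimate the eigenvalues of $Q$, choose $d/2=d_0<\dots<d_{n+1}<d$ and set $U_i:=\{x\in\Om:\dist(x,B)<d_i\}$. For $i=0,\dots,n$ let $\chi_i$ be a Lipschitz function equal to $1$ on $U_i$ and to $0$ on $\Om\setminus U_{i+1}$. Since $g$ is orthogonal to $\chi_i^2g\in\ws_0$, we have $\|\chi_i\nabla g\|\le2\|g\nabla\chi_i\|$, and therefore
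\begin{equation}\label{cacc}
\|\chi_ig\|_{H^1(\Om)}\le C\|g\|_{L^2(U_{i+1})} .
\end{equation}
For each integer $k\ge1$ there is a closed subspace $Y_k\subseteq H^1(\Om)$, of codimension at most $k^n$, on which $\|w\|_{L^2(\Om)}\le Ck^{-1}\|w\|_{H^1(\Om)}$. Indeed, it suffices to extend $w$ to a cube and to require zero mean on $k^n$ equal subcubes.

Suppose that $\chi_ig\in Y_k$ for $i=1,\dots,n$. Then \eqref{cacc} gives $\|g\|_{L^2(U_i)}\le Ck^{-1}\|g\|_{L^2(U_{i+1})}$ for these $i$. Using also \eqref{cacc} with $i=0$, we obtain
$$
\|\nabla g\|_{L^2(U)}\le C\|g\|_{L^2(U_1)}\le Ck^{-n}\|g\| .
$$
This holds on a subspace of $X$ of codimension at most $nk^n$. By the min-max principle, $Q$ is compact and its eigenvalues satisfy $q_i\le Ci^{-2}$.
\end{proof}

The second estimate says that the stiffness can degenerate only if a ligament does.

\begin{lemma}\label{coercive}
There is $c\in\,]0,1]$ such that $\Lambda_\G\ge c\,m(\G)^2I$ for every crack $\G$.
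\end{lemma}

\begin{proof}
Let $\|g\|=1$, let $v$ minimize the Dirichlet integral in $g+V(\G)$, and put $\eta:=\|\nabla v\|=(\Lambda_\G g,g)^{1/2}$. Let $b_i$ be $0$ if $A_i$ is supported, and the mean of $v$ on $A_i$ otherwise. Set $b:=\sum_ib_i1_{A_i}$. By Poincar\'e's inequality, $\|v-b\|_{H^1(A)}\le C\eta$. Hence \eqref{poinc} gives $1\le C(\eta+\max_i|b_i|)$.

So there is $c_1>0$ such that either $\eta\ge c_1$ or $\max_i|b_i|\ge c_1$. In the first case we are done, since $m\le1$. In the second, we may assume that some $b_i\ge c_1$. The function $w:=v-P(v-b)$ equals $b$ on $A$, and satisfies $J_w\subseteq\G$ and $\|\nabla w\|\le C\eta$. For a.e.\ $\tau\in\,]0,c_1[$ the set $\{w>\tau\}$ is admissible in the definition of $m$. By the coarea formula,
$$
c_1m(\G)\le\int_0^{c_1}\hs\big((\Om\cap\partial^*\{w>\tau\})\setminus J_w\big)\,d\tau\le\int_\Om|\nabla w|\,dx\le C\eta .\qedhere
$$
\end{proof}

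\begin{proof}[Proof of Proposition \ref{key}]
Write $K^k:=K_{\G^k}$ and $\Lambda^k:=\Lambda_{\G^k}$.

(a) By \eqref{feedback}, $g^{k+1}=(1-\theta)g^k+\theta(\ell(t^k)+K^kg^k)$. Hence $g^k$ is a convex combination of $0$ and of the vectors $\ell(t^l)+K^lg^l$ with $l<k$. Let $(e_i)$ be an orthonormal basis of eigenvectors of $Q$, with eigenvalues $q_i$. If $s^l\le\bar s$, then
$$
|(K^lg^l,e_i)|\le(K^lg^l,g^l)^{1/2}(K^le_i,e_i)^{1/2}\le\bar s\,q_i^{1/2}.
$$
Since $\sum_iq_i<\infty$, these inequalities define a compact subset of $X$. The set $\ell([0,\bar s])$ is compact as well, and the closed convex hull of a compact set is compact.

(b) Fix $p$ with $m(\G^p)>0$, and let $\kappa:=c\,m(\G^p)^2$, with $c$ as in Lemma \ref{coercive}. For $k\le p$ we have $\kappa I\le\Lambda^k\le I$, so that $\|I-\theta\Lambda^k\|\le1-\theta\kappa$. From $g^{k+1}=(I-\theta\Lambda^k)g^k+\theta\ell(t^k)$ we deduce by induction that
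$$
\|g^k\|\le Lt^p/\kappa\qquad\text{for }k\le p .
$$
The operators $K^{k+1}-K^k$ are nonnegative, so their norms are bounded by their traces. By Lemma \ref{trace},
$$
\sum_k\|K^{k+1}-K^k\|\le\sum_k\tr(K^{k+1}-K^k)\le\tr Q .
$$
Finally, \eqref{feedback} gives
$$
r^{k+1}=(I-\theta\Lambda^k)r^k+\ell(t^{k+1})-\ell(t^k)+(K^{k+1}-K^k)g^{k+1}.
$$
We take norms and sum over $k<p$. Since $r^0=0$,
$$
\kappa\sum_{k<p}\theta\|r^k\|\le Lt^p+\frac{Lt^p}{\kappa}\tr Q .
$$
As $s^p=t^p+\sum_{k<p}\theta\|r^k\|$ and $\kappa\le1$, we conclude that $\kappa^2s^p\le Ct^p$.
\end{proof}

\section{A discontinuous finite element approximation}\label{fem}

In this section $n=2$, we are in case (R), $\G_0=\emptyset$, and $\Om$ and $B$ are polygonal. We use the elements of Negri \cite{N} and of Giacomini and Ponsiglione \cite{GP}.

Fix triangulations $\mathbf R_\eps$ of $B$ such that the closure of $\Om\cap\partial B$ is a union of edges, and each triangle contains a ball of diameter $c_1\eps$ and lies in a ball of diameter $c_2\eps$. Given $a\in\,]0,\frac12[$, choose on each edge $[x,y]$ a point $\beta x+(1-\beta)y$ with $\beta\in[a,1-a]$, and use these points to split each triangle into four. Let $\as_{\eps,a}(g)\subseteq\as(g)$ be the set of functions which equal $g$ on $A$ and are affine on each triangle of some such subdivision. They may jump across the edges.

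Choose smooth functions $0\le\psi_i\le1$ with disjoint supports and $\psi_i=1$ near $\overline{A_i}$. For $h\in X$ put $\tilde h:=\sum_ih|_{A_i}\psi_i$ and $|h|_\infty:=\max_A|h|$. Let $h^\eps$ be equal to $h$ on $A$ and to the affine interpolation of $\tilde h$ on $\mathbf R_\eps$. Then $h^\eps\to\tilde h$ in $H^1(\Om)$ and $|h^\eps|\le|h|_\infty$.

The \emph{finite element evolution} is defined as in Section \ref{devol}, with two changes. The reaction is given by $(\rho^k,h):=\int_\Om\nabla u^k\cdot\nabla h^\eps\,dx$. The minimum in \eqref{step} is taken over
\begin{equation}\label{box}
\{v\in\as_{\eps,a}(g^{k+1}):|v|\le1+2|g^{k+1}|_\infty\}.
\end{equation}
This set contains $(g^{k+1})^\eps$ and is compact for the convergence in $\as$, so a minimizer exists by \eqref{lsc}. We interpolate in $s$ as in Section \ref{conv}.

\begin{theorem}\label{femthm}
There exist $\delta_j,\theta_j,\eps_j,a_j\to0$ and a loading path with the properties of Theorem \ref{main}, such that the corresponding finite element evolutions satisfy $\ts_j\to\ts$ and $g_j\to g$ locally uniformly and, for all $s$ outside a countable set,
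$$
\nabla u_j(s)\to\nabla u(s)\ \text{ in }L^2,\qquad\mathcal H^1(\G_j(s))\to\mathcal H^1(\G(s)).
$$
\end{theorem}

As in \cite{GP}, the parameters are selected by a diagonal argument. We use the piecewise affine transfer of jump \cite[Proposition 5.1]{GP}, in the domain $B$ with Dirichlet boundary $\Om\cap\partial B$. Adding to the list of functions in that statement the continuous datum $g_\eps^\eps$, it takes the following form.

\begin{proposition}\label{GPprop}
There is a function $\mu$ with $\mu(a)\to1$ as $a\to0$ and with the following property. Fix $a$, and let $\eps\to0$ along a sequence. For $i=1,\dots,p$ let $v^i_\eps\in\as_{\eps,a}(g^i_\eps)$ converge to $v^i$ in $\as$. Let $g_\eps\to g$ in $X$ and $v\in\as(g)$. Then there are $v_\eps\in\as_{\eps,a}(g_\eps)$ such that $v_\eps\to v$ in $L^1$, $\nabla v_\eps\to\nabla v$ in $L^2$, and
$$
\limsup_\eps\mathcal H^1\Big(J_{v_\eps}\setminus\bigcup_iJ_{v^i_\eps}\Big)\le\mu(a)\,\mathcal H^1\Big(J_v\setminus\bigcup_iJ_{v^i}\Big).
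$$
\end{proposition}

If $|v|\le|g|_\infty$, we may also require $|v_\eps|\le M_\eps:=1+2|g_\eps|_\infty$. To this end, truncate at $\pm M_\eps$ the vertex values of $v_\eps$ in each triangle. This creates no new jump, and it multiplies the length of the gradient by at most a constant depending on $a$. On a modified triangle $T$ we have $|v_\eps|\ge\frac34M_\eps$ on the copy of $T$ scaled by $1/8$ about the vertex where $|v_\eps|$ is largest. So $\int_T|v_\eps-v|\,dx\ge|T|/128$ for small $\eps$, and the total area of the modified triangles tends to $0$. Since $|\nabla v_\eps|^2$ is equi-integrable, the convergences are preserved.

\begin{proof}[Proof of Theorem \ref{femthm}]
Fix first $\delta$ and $\theta$. Denote the finite element evolution by the subscripts $\eps,a$, and set $\lambda^k_{\eps,a}:=\mathcal H^1(\G^k_{\eps,a})$ and $e^k_{\eps,a}:=\frac12\|\nabla u^k_{\eps,a}\|^2$. Comparing with the continuous datum at each step, we see by induction that $g^k_{\eps,a}$, $\lambda^k_{\eps,a}$ and $e^k_{\eps,a}$ are bounded uniformly in $\eps$ and $a$, for each $k$.

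Fix $a$ and let $\eps\to0$. Along a subsequence, for every $k$, these quantities converge to $g^k_a,\lambda^k_a,e^k_a$, and $u^k_{\eps,a}\to u^k_a$ in $\as$. Put $\G^k_a:=\bigcup_{l\le k}J_{u^l_a}$. Proposition \ref{GPprop} gives
\begin{equation}\label{amin}
e^{k+1}_a+\lambda^{k+1}_a-\lambda^k_a\le\tfrac12\|\nabla v\|^2+\mu(a)\,\mathcal H^1(J_v\setminus\G^k_a)
\end{equation}
for every $v\in\as(g^{k+1}_a)$ with $|v|\le|g^{k+1}_a|_\infty$. By truncation, \eqref{amin} holds for all $v\in\as(g^{k+1}_a)$.

Now let $a\to0$. Along a subsequence we obtain limits $g^k,\lambda^k,e^k,u^k$, and we put $\G^k:=\bigcup_{l\le k}J_{u^l}$. By lower semicontinuity in both steps,
\begin{equation}\label{twolsc}
\mathcal H^1(\G^k)\le\lambda^k,\qquad\tfrac12\|\nabla u^k\|^2\le e^k .
\end{equation}
Using Lemma \ref{transfer} in \eqref{amin}, we get
$$
e^{k+1}+\lambda^{k+1}-\lambda^k\le\tfrac12\|\nabla v\|^2+\mathcal H^1(J_v\setminus\G^k)\qquad\text{for all }v\in\as(g^{k+1}).
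$$
Suppose that equality holds in \eqref{twolsc} at step $k$, as it does for $k=0$. The choice $v=u^{k+1}$ then gives equality at step $k+1$, and so $u^{k+1}$ solves \eqref{step}.

The limit reaction is $h\mapsto\int_\Om\nabla u^k\cdot\nabla\tilde h\,dx$. Since $(u^k,\G^k)$ is stable and $\pi\tilde h=h$, it equals $\Lambda_{\G^k}g^k$ by \eqref{reaction}. Thus $(g^k,u^k,\G^k)$ is a discrete evolution, provided $C_0$ is large enough to cover the bound in \eqref{box}. By a diagonal argument, along some sequence $(\eps,a)\to(0,0)$ the finite element values of $s^k$, $g^k$, $\nabla u^k$ and $\mathcal H^1(\G^k)$ converge strongly to those of this evolution, for every $k$.

Finally take $\delta_j,\theta_j$ as in Section \ref{conv}, together with the discrete evolutions just obtained. Pass to a subsequence converging to a loading path. For each $j$ choose $\eps_j,a_j\le1/j$ such that the four quantities above are approximated within $1/j$ at every step, up to the first one with $s^k>j$. For fixed $s$, the finite element state at $s$ is then within $1/j$ of the discrete state at some $\sigma_j$, with $\sigma_j\to s$ locally uniformly in $s$. The conclusion follows from Lemmas \ref{strong} and \ref{ispath}.
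\end{proof}

\end{document}
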